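# Spectral fluctuations of a separable quantum system in short energy windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makino, Minami and Tasaki derived the level number variance of a spectrum with infinitely many components, assuming that the components are statistically independent. We prove a formula of their form, without that hypothesis, for the separable spectra $n^2+\alpha b_m$. Here $(b_m)$ is any sequence of at most one-dimensional density and $\alpha$ lies outside a null set. The accumulation term is explicit and the error is a negative power of the energy $t$. The formula holds in almost all energy windows of length $t^{1/2+\varepsilon}$, which is the lower end of the averaging range of semiclassical theory, and in every window of length $t^{11/12+\varepsilon}$. For almost every rectangular billiard we obtain the Poisson law in every window of length $t^{5/6+\varepsilon}$.

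## 1. Introduction

The energy levels of a quantum system are expected to reveal the nature of its classical motion. Berry and Tabor conjectured Poisson statistics for generic integrable motion [1], while chaotic motion should give random matrix statistics [2]. A standard test is the level number variance (LNV) $\Sigma^2(L)$, the variance of the number of levels in an interval that holds $L$ levels on average. For a Poisson process it equals $L$.

Since a single spectrum is not random, the variance is taken over the position of the interval in an energy window $[t,t+H]$. In Berry's semiclassical theory [3] this window is small compared with $t$, but large compared with the scale set by the shortest periodic orbit. For a planar billiard this means $t^{1/2}\ll H\ll t$.

Following Berry and Robnik [4] and Makino and Tasaki [5], Makino, Minami and Tasaki [6] modelled an integrable spectrum as a superposition of infinitely many components of vanishing weight. They obtained

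$$\Sigma^2(L)=L+2\int_0^L\sum_{k\ge0}\bar\mu(k;y)\,dy ,\tag{1.1}$$

where the functions $\bar\mu(k;y)$ measure the accumulation of levels within a component. They distinguished a Poisson case (Case 1) from two cases with accumulation (Cases 2 and 3). Independence of the components is a hypothesis there, as it is in the later extension [7].

Rigorous results exist for flat tori and boxes. Sarnak proved Poisson pair correlation for almost every flat two-torus [8]. Eskin, Margulis and Mozes proved it under a Diophantine condition, which covers almost all rectangles [9]. Blomer and Radziwiłł reached very small gaps for almost all tori [10], and Kim, Marklof and Welsh treated three-dimensional boxes [11].

These works average over all levels up to $t$. Lindenstrauss, Mohammadi and Wang [12] obtained a relative error $t^{-\kappa}$ for Diophantine tori, with a small unspecified $\kappa>0$. By subtraction this gives windows of length $t^{1-\kappa+\varepsilon}$, which is the closest earlier result known to us. Reaching $H=t^{1/2+\varepsilon}$ in that way would require square-root cancellation in the number of pairs.

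In this paper we reach that scale directly, for a class of systems that includes non-Poisson ones. Consider

$$\lambda_{n,m}=n^2+\alpha b_m,\qquad n,m\ge1,\quad \alpha>0 .\tag{1.2}$$

These are the levels of a particle in a one-dimensional box combined with a transverse system of spectrum $0\le b_1\le b_2\le\cdots$. Up to a change of energy unit, varying $\alpha$ varies the length of the box. We make one assumption, which allows degenerate and clustered $b_m$.

*Assumption.* For every $\eta>0$ there is $C_\eta$ such that

$$\#\{m: x\le\sqrt{b_m}\le x+1\}\le C_\eta(1+x)^\eta\qquad(x\ge0).\tag{1.3}$$

The levels with a fixed $m$ form a *row*. The mean density of a row in the window, and the total density, are

$$\rho_m=\frac{(t+H-\alpha b_m)_+^{1/2}-(t-\alpha b_m)_+^{1/2}}{H},\qquad d=\sum_m\rho_m .$$

Let $X(x)$ be the number of levels in $(x,x+\ell]$, and put

$$\Sigma^2=\frac1H\int_t^{t+H}\bigl(X(x)-d\ell\bigr)^2dx .\tag{1.4}$$

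This is the LNV at $L=d\ell$.

**Theorem.** *Let $(b_m)$ satisfy (1.3) and let $0<\varepsilon<1/30$. There is $\delta=\delta(\varepsilon)>0$ such that, for almost every $\alpha>0$,*

$$\Sigma^2=\sum_{m,m'}\rho_m\bigl(\ell-\alpha|b_m-b_{m'}|\bigr)_++O(t^{-\delta})\tag{1.5}$$

*uniformly for $0<\ell\le t^\delta$ and $t^{\vartheta+\varepsilon}\le H\le t^{1-\varepsilon}$, in each of the following situations.*

*(a) $\vartheta=1/2$, and $t\ge1$ lies outside a set whose intersection with $[1,T]$ has measure $O(T^{1-\delta})$.*

*(b) $\vartheta=11/12$, and $t\ge1$ is arbitrary.*

*(c) $\vartheta=5/6$, $t\ge1$ is arbitrary, and $b_m=m^2$.*

The proof takes a Mellin transform in $\alpha$, a device used for related metric problems in [13,14]. The new steps are a separation of the energy window into two one-variable windows, and a mean value estimate that gains from the length of the window. We rely on the incidence theorem of Guth, Solomon and Wang [15] and on the decoupling theorem of Bourgain and Demeter [16].

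Section 2 derives (1.5) from two mean value estimates, which are proved in the appendices. Section 3 puts (1.5) in the form (1.1) and gives examples for Cases 1–3. Section 4 treats the rectangular billiard, and Section 5 discusses the scope of the result.

## 2. Level number variance in short windows

### 2.1 Notation and mean density

Restrict $\alpha$ to a compact interval $I\subset(0,\infty)$. Let $E$ be a large power of $2$, $N=E^{1/2}$, and $t\in[E,2E]$. Fix $\eta>0$ small in terms of $\varepsilon$, and assume $\ell\le N^\eta$.

We write $f\lesssim g$ or $f=O^*(g)$ if $|f|\le CN^{c\eta}g$, where $c$ is absolute and $C$ depends on $\eta,\varepsilon,I$ and the constants in (1.3). The symbol $\ll$ has the same meaning with $c=0$. *Negligible* means $O(N^{-M})$ for every $M$, and $e(z)=e^{2\pi iz}$. Put

$$S_0=N^{-1-\varepsilon/2},\qquad h=\begin{cases}N^{1+\varepsilon}&\text{in (a)},\\ N^{4/3}&\text{in (b) and (c)},\end{cases}\qquad G=\frac1{S_0h}.\tag{2.1}$$

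For $0\le x\ll E$ and $0<Y\ll E$, (1.3) gives

$$\#\{m:|b_m-x|\le Y\}\lesssim1+Y(x+Y)^{-1/2}.\tag{2.2}$$

Given weights $0\le\kappa_m\lesssim1$, define

$$\mathcal N_\kappa(x)=\sum_m\kappa_m\lfloor(x-\alpha b_m)_+^{1/2}\rfloor,\qquad D_\kappa(x)=\sum_m\kappa_m\,q(x-\alpha b_m),$$

where $q(z)=\bigl((z+N)_+^{1/2}-z_+^{1/2}\bigr)/N$. We write $D$ for $D_\kappa$ when all $\kappa_m=1$. For $x,x+y\in[E/4,4E]$ we claim that

$$D_\kappa(x)\lesssim1,\qquad D_\kappa(x+y)-D_\kappa(x)\lesssim\frac{(|y|+N)^{1/2}}N,\tag{2.3}$$

$$\mathcal N_\kappa(x+y)-\mathcal N_\kappa(x)=\int_x^{x+y}D_\kappa+O^*(N).\tag{2.4}$$

Indeed, $q(z)\ll(N+|z|)^{-1/2}$, and $q'(z)\ll|z|^{-3/2}$ for $|z|\ge2N$. By (2.2), $O^*(Y/N)$ rows satisfy $|x-\alpha b_m|\le Y$ when $N\le Y\ll E$. Dyadic summation gives (2.3), if we use the bound for $q'$ on the rows with $|x-\alpha b_m|>4(|y|+N)$.

Next, $\int_{-\infty}^zq=z_+^{1/2}+O(Nq(z))$, and removing the integer parts changes $\mathcal N_\kappa$ by $O^*(N)$. This proves (2.4), with or without the integer parts. By partial summation,

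$$\sum_{n,m}\kappa_mF(\lambda_{n,m})=\int FD_\kappa+O^*\Bigl(N\int|F'|\Bigr)\tag{2.5}$$

for every $F\in C^1$ supported in $[E/4,4E]$.

### 2.2 The pair sum

Choose $w\in C_c^\infty(-1,1)$ with $w\ge0$ and $\int w=1$. For any function $\varphi$ write $\varphi_h(z)=\varphi(z/h)/h$. With $f(z)=(\ell-|z|)_+$, set

$$P(x)=\sum_{\lambda,\lambda'}w_h(\lambda-x)f(\lambda-\lambda'),\qquad\lambda=\lambda_{n,m},\ \ \lambda'=\lambda_{n',m'}.$$

A pair of levels contributes at most $f(\lambda-\lambda')$ to $\int_t^{t+H}X^2$. It contributes exactly this amount if $\lambda\in[t+\ell,t+H]$, and nothing if $\lambda\notin[t,t+H+\ell]$. Hence

$$\int_{t+2h}^{t+H-2h}P\le\int_t^{t+H}X^2\le\int_{t-2h}^{t+H+2h}P.\tag{2.6}$$

Let $x\in[E/2,3E]$. From now on all sums are restricted by

$$n+n'<N_1,\qquad\sqrt{b_m}+\sqrt{b_{m'}}<N_1 .$$

Here $N_1\asymp N$ is a power of $2$, so large that an omitted pair with $\lambda\le4E$ has $\lambda'\ge8E$. This does not change $P(x)$.

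We have $\hat f(s)=\sin^2(\pi\ell s)/(\pi s)^2$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $f=f_0+f_1$ with $\hat f_0(s)=\chi(s/S_0)\hat f(s)$. Then $\int f_0=\ell^2$, and

$$f_0^{(j)}(z)\lesssim S_0^{j+1}(1+S_0|z|)^{-M}\qquad(j=0,1).$$

Apply (2.5) and (2.3) first to $\lambda'$ and then to $\lambda$, discarding negligible tails. The contribution of $f_0$ to $P(x)$ is then $\ell^2D(x)^2+O^*(N^{-\varepsilon/2})$.

In the contribution of $f_1=f-f_0$ we separate two families of terms. In both, $f_0$ contributes $O^*(S_0^{1/2})$, by (2.2) for the sequences $(b_m)$ and $(n^2)$.

* For $n=n'$, the function $f$ contributes $D_\kappa(x)+O^*(N^{-\varepsilon})$ by (2.5), with
$$\kappa_m=\sum_{m'}\bigl(\ell-\alpha|b_m-b_{m'}|\bigr)_+\lesssim1 .$$
* For $m=m'$ and $n\ne n'$, the function $f$ vanishes unless $n\le\ell$. There are $O^*(h/N)$ such levels within $h$ of $x$, so the contribution is $O^*(1/N)$.

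Consequently

$$P(x)=D_\kappa(x)+\ell^2D(x)^2+R(x)+O^*(N^{-\varepsilon/2}),\tag{2.7}$$

where

$$R(x)=\sum_{n\ne n',\ m\ne m'}w_h(\lambda-x)f_1(\lambda-\lambda').$$

The last formula defines $R$ for all real $x$. Put $R^*=\sup_{0<\ell\le N^\eta}|R|$.

### 2.3 Mean square of the remainder

We show that

$$\frac1E\int_I\int_{\mathbb R}(R^*)^2\,dx\,d\alpha\lesssim\begin{cases}G^{1/2}&\text{in general},\\ G&\text{if }b_m=m^2.\end{cases}\tag{2.8}$$

*Dyadic decomposition.* Let $\omega_0(s)=\chi(s/2)-\chi(s)$. For $s>0$ we have $1-\chi(s/S_0)=\sum_S\omega_0(s/S)$, where $S=S_0,2S_0,4S_0,\dots$. Write $S_-=\min(S,1)$ and $S_+=\max(S,1)$. Mellin inversion and two integrations by parts give

$$s\hat f(s)\omega_0(s/S)=\int a(\nu)s^{i\nu}d\nu,$$

$$|a(\nu)|\le K_S(\nu):=CS\min(N^{2\eta},S^{-2})\Bigl(1+\frac{|\nu|}{1+N^\eta S}\Bigr)^{-2}.$$

The majorant does not depend on $\ell$, and $\int K_S\lesssim S_-$. Choose $\omega\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$ and on $[\alpha,4\alpha]$ for all $\alpha\in I$. Then

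$$f_1(z)=2\,\mathrm{Re}\sum_S\int a(\nu)\int_0^\infty\omega(s/S)\,\omega(\alpha s/S)\,e(sz)s^{i\nu}\frac{ds}s\,d\nu .$$

*Separation of the window.* Let $W_\alpha(z_1,z_2)=w(z_1+\alpha z_2)w(z_2)$. Since $\int w_h(b_m-y)\,dy=1$,

$$w_h(\lambda-x)=\frac1{h^2}\int W_\alpha\Bigl(\frac{n^2-(x-\alpha y)}h,\frac{b_m-y}h\Bigr)dy .$$

Expand $W_\alpha$ in a Fourier series on a fixed large square and multiply by a smooth cutoff. This expresses it as a sum of products $\varphi(z_1)\psi(z_2)$ of smooth functions with fixed support that do not depend on $\alpha$. The coefficients decay faster than any power of the Fourier index, uniformly in $\alpha\in I$.

All bounds below depend polynomially on finitely many derivatives of $\varphi$ and $\psi$, so it suffices to treat one product. We are thus led to

$$R'(\alpha,x)=\int T(\alpha;x-\alpha y,y)\,dy,$$

$$T(\alpha;y_1,y_2)=\int_0^\infty\omega(s/S)Y_{y_1}(s)\;\omega(\alpha s/S)Y'_{y_2}(\alpha s)\,s^{i\nu}\frac{ds}s,$$

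where

$$Y_y(s)=\sum_{n\ne n'}\varphi_h(n^2-y)e\bigl(s(n^2-n'^2)\bigr),\qquad Y'_y(s)=\sum_{m\ne m'}\psi_h(b_m-y)e\bigl(s(b_m-b_{m'})\bigr).$$

Let $\varpi(y)=(|y|+h)^{1/2}$. The function $T$ vanishes unless $|y_1|,|y_2|\ll E$. On this range $\int\varpi(x-\alpha y)^{-1}\varpi(y)^{-1}dy\ll\log N$. The Cauchy–Schwarz inequality in $y$ therefore gives

$$\int|R'|^2dx\lesssim\iint|T(\alpha;y_1,y_2)|^2\varpi(y_1)\varpi(y_2)\,dy_1dy_2 .\tag{2.9}$$

On the right, the position of the window no longer depends on $\alpha$.

*Mellin transform in $\alpha$.* Define

$$J(A,\tau)=\int_0^\infty\omega(s/S)e(sA)s^{i\tau}\frac{ds}s .$$

Let $\tilde Y_y(\tau)$ and $\tilde Y'_y(\tau)$ be obtained from $Y_y$ and $Y'_y$ by replacing each $e(sA)$ with $J(A,\tau)$. The Mellin transform of $T$ in $\alpha$ is $\tilde Y_{y_1}(\nu-\tau)\tilde Y'_{y_2}(\tau)$. Introduce the norm

$$\|F\|=\Bigl(\int\Bigl(\int|F_y(\tau)|^2\varpi(y)\,dy\Bigr)^2d\tau\Bigr)^{1/4}.$$

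By (2.9), Plancherel's theorem, and Cauchy–Schwarz in $\tau$,

$$\int_I\int|R'|^2dx\,d\alpha\lesssim\|\tilde Y\|^2\|\tilde Y'\|^2\tag{2.10}$$

uniformly in $\nu$. In Appendices B and C we prove that

$$\|\tilde Y'\|^2\lesssim\frac N{S_-},\tag{2.11}$$

$$\|\tilde Y\|^2\lesssim\frac{NG^{1/2}}{S_-S_+^{1/4}}.\tag{2.12}$$

Minkowski's inequality and $\int K_S\lesssim S_-$ now give

$$\|R^*\|_{L^2(I\times\mathbb R)}\lesssim NG^{1/4}\sum_SS_+^{-1/8}\lesssim NG^{1/4}.$$

If $b_m=m^2$, then (2.12) also applies to $\tilde Y'$, and $G^{1/4}$ becomes $G^{1/2}$. This proves (2.8).

### 2.4 Derivation of Eq. (1.5)

In all three situations, $h/H$, $N/H$ and $H^{1/2}/N$ are $O(N^{-\varepsilon})$. By (2.3) and (2.4), up to errors $O^*(N^{-\varepsilon})$,

$$d=D(t),\qquad\sum_m\kappa_m\rho_m=D_\kappa(t),\qquad\frac1H\int_t^{t+H}X=\ell D(t).$$

Together with (2.6) and (2.7), this yields

$$\Sigma^2=\sum_m\kappa_m\rho_m+O^*(N^{-\varepsilon/2})+O(\mathcal R),\qquad\mathcal R=\frac1H\int_{t-2h}^{t+H+2h}R^*\,dx .$$

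Apply Markov's inequality to (2.8), and the Borel–Cantelli lemma along the powers of $2$. For almost every $\alpha\in I$ and all large $E$, the quantity $E^{-1}\int(R^*)^2dx$ is then $O^*(N^{\varepsilon/8}G^{1/2})$. If $b_m=m^2$, it is $O^*(N^{\varepsilon/8}G)$.

In (a) we have $G=N^{-\varepsilon/2}$, so this quantity is $O^*(N^{-\varepsilon/8})$. For every $H$, $\mathcal R$ is at most a constant times the Hardy–Littlewood maximal function of $R^*$ at $t$. By the $L^2$ maximal inequality, that function exceeds $N^{-\varepsilon/32}$ only on a set of measure $O^*(EN^{-\varepsilon/16})$.

In (b) and (c) we have $G=N^{-1/3+\varepsilon/2}$, and $\mathcal R^2\ll H^{-1}\int(R^*)^2dx$. The ratio $E/H$ is at most $N^{1/6-2\varepsilon}$ in (b) and at most $N^{1/3-2\varepsilon}$ in (c). In both cases $\mathcal R^2\lesssim N^{-\varepsilon}$ for every $t\in[E,2E]$.

Choose $\eta$ small in terms of $\varepsilon$, then $\delta$ small in terms of $\eta$, and cover $(0,\infty)$ by countably many intervals $I$. The theorem follows. ∎

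## 3. Properties of the level number variance

Suppose $d>0$ and put $L=d\ell$. Since $(\ell-|z|)_+=\int_0^\ell\mathbf 1_{\{|z|\le y\}}dy$, formula (1.5) reads

$$\Sigma^2=L+2\int_0^Lc(y)\,dy+O(t^{-\delta}),\tag{3.1}$$

$$c(y)=\frac12\sum_m\frac{\rho_m}d\,\#\{m'\ne m:\alpha d\,|b_m-b_{m'}|\le y\}.$$

This is (1.1), with $c$ in the place of $\sum_k\bar\mu(k;\cdot)$. The quantity $2c(y)$ is the mean number of other levels that have the same $n$ and lie within unfolded distance $y$. All remaining pairs behave as if they were independent.

Since $c$ is nonnegative and nondecreasing, the main term divided by $L$ is at least $1$ and nondecreasing in $L$. The following examples realize the three cases of [6] at the level of the LNV.

*Case 1.* Let $b_m=m^2+O(1)$, as for a Dirichlet Sturm–Liouville operator with bounded potential. Off-diagonal terms in (1.5) occur only for $m\ll1+\ell$, where $\rho_m\ll t^{-1/2}$. After decreasing $\delta$, we get $\Sigma^2=L+O(t^{-\delta})$.

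*Case 2.* Let the transverse system be a ring of length $2\pi$ with a delta barrier of strength $g>0$. Its odd states have energies $j^2$. Its even states have energies $k^2$ with $\tan\pi k=g/(2k)$, that is, $j^2+g/\pi+O(j^{-2})$. Here $d=\pi/(2\sqrt\alpha)+O(t^{1/2}/H)$. After decreasing $\delta$,

$$\Sigma^2=L+(L-L_*)_++O(t^{-\delta}),\qquad L_*=\tfrac12g\sqrt\alpha .$$

The ratio $\Sigma^2/L$ rises from $1$ to $2$.

*Case 3.* Let $(b_m)$ consist of the numbers $j^2+k$ with $0\le k<i$, where $i\ge1$ and $j$ runs over the multiples of $i$ in $[2^i,2^{i+1})$. Then (1.3) holds and $d\to\pi/(4\sqrt\alpha)$. For fixed $\ell$, the rows within $\ell/\alpha$ of an end of their multiplet have total density $O(1/\log t)$. Hence, for fixed $L$,

$$\Sigma^2\to\sum_{k\in\mathbb Z}(L-|k|L_*)_+,\qquad L_*=\tfrac14\pi\sqrt\alpha .$$

In this case $c(y)$ becomes $\lfloor y/L_*\rfloor$ and the slope is unbounded.

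## 4. Rectangular billiard system

For $b_m=m^2$, (1.2) is the Dirichlet spectrum of a rectangle with squared side ratio $\alpha$, and $d=\pi/(4\sqrt\alpha)+O(t^{1/2}/H)$. By Case 1, for almost every $\alpha$ and a smaller $\delta$,

$$\frac1H\int_t^{t+H}\bigl(X(x)-L\bigr)^2dx=L+O(t^{-\delta}),\qquad L=\frac{\pi\ell}{4\sqrt\alpha}\le t^\delta .\tag{4.1}$$

This holds for almost all $t$, in the sense of (a), when $t^{1/2+\varepsilon}\le H\le t^{1-\varepsilon}$. It holds for all $t$ when $t^{5/6+\varepsilon}\le H\le t^{1-\varepsilon}$. For comparison, the computations in [6] use $10^7$ levels near $4\times10^{10}$, so that $H\approx t^{0.66}$.

The theorem also verifies the consequence of independence on which [6] rests, namely that variances add. Fix two disjoint sets of rows, and apply (a) to each set and to their union. The off-diagonal terms are small as in Case 1, so the three main terms are additive up to $O(t^{-\delta})$.

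Hence, for almost every $\alpha$, the level counts of the two sets have covariance $O(t^{-\delta})$ in almost all windows of length $t^{1/2+\varepsilon}$. The two sets are arbitrary, although the null set of $\alpha$ depends on them.

## 5. Conclusion and discussion

For the separable systems (1.2), the LNV predicted by the superposition of independent components is correct for almost every box length, with or without accumulation. It already appears in typical windows at the lower end of Berry's averaging range.

The result has three limitations.

* It names no individual $\alpha$, whereas [9,12] give explicit Diophantine conditions for long windows. Some exceptions are unavoidable, as the square billiard shows [17].
* It concerns two-point statistics with $L\le t^\delta$. It says nothing about spacing distributions or the saturation of the LNV.
* The method stops at $H=t^{1/2}$, because the gain $G$ in (2.12) comes from summing over about $h/N$ consecutive values of $n$. We do not claim that any of the three exponents is optimal.

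## Appendix A. Bounds for the norm

The statements of this appendix hold for $(b_m)$ and equally for $(n^2)_{n\in\mathbb Z}$. By (2.2), $\sum_m|\psi_h(b_m-y)|\lesssim1/\varpi(y)$. Cauchy–Schwarz then gives, for any coefficients $c_m$ supported on $b_m\ll E$,

$$\int\Bigl|\sum_m\psi_h(b_m-y)c_m\Bigr|^2\varpi(y)\,dy\lesssim\sum_m|c_m|^2 .\tag{A.1}$$

Write $\omega(s)=s^{1/2}\int\tilde\omega(\nu)s^{i\nu}d\nu$, where $\tilde\omega$ is a Schwartz function. For $\pm A>0$, Euler's integral gives

$$J(A,\tau)=\int\tilde\omega(\nu)S^{-1/2-i\nu}\gamma_\pm(\tau+\nu)|A|^{-1/2-i(\tau+\nu)}d\nu .\tag{A.2}$$

Here $\gamma_\pm(\tau)=\Gamma(\frac12+i\tau)(\mp2\pi i)^{-1/2-i\tau}$, and $|\gamma_\pm|\le1$. Thus $J\ll(1+S|A|)^{-1/2}$. Plancherel's theorem gives $\|J(A,\cdot)\|_{L^2}\ll1$, so $\|J(A,\cdot)\|_{L^4}\ll(1+S|A|)^{-1/4}$.

By (A.1) and the triangle inequality, the part $F$ of $\tilde Y'$ that comes from any given set of pairs satisfies

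$$\|F\|^2\lesssim\sum_m\Bigl(\sum_{m'}\bigl(1+S|b_m-b_{m'}|\bigr)^{-1/4}\Bigr)^2,\tag{A.3}$$

where the sums run over that set.

Put $\Lambda=N^\eta/S_-$. A *block* is a set of pairs whose differences $B$ have a fixed sign and satisfy $|B|\asymp A$, where $A\ge\Lambda$. Let $Z=SA$, so that $Z\ge N^\eta S_+$. Let $F$ be the contribution of the block, and let $F^\circ$ be obtained from it by replacing $J(B,\tau)$ with $(A/|B|)^{1/2}|B|^{-i\tau}$. Then

$$\|F\|^4\ll Z^{-2}\int_{|\tau|\asymp Z}\Bigl(\int|F^\circ_y(\tau)|^2\varpi(y)\,dy\Bigr)^2d\tau+O\bigl((NS_+)^{-M}\bigr).\tag{A.4}$$

Indeed, integration by parts gives $J(B,\tau)\ll(Z+|\tau|)^{-M}$ unless $|\tau|\asymp Z$. On the latter range, insert (A.2), discard the values of $|\nu|$ above a small multiple of $Z$, and apply Minkowski's inequality.

## Appendix B. Derivation of Eq. (2.11)

We use the following result [15, Theorem 1.1]. Let $1\le W\le\beta^{-1}$. Let $\mathbb T$ be a set of $\asymp W^2$ tubes of width $\beta$ in the unit square, with $O(1)$ of them in any $W^{-1}\times1$ rectangle. If $r>\max(\beta^{1-\eta}|\mathbb T|,1)$, then $O_\eta(\beta^{-\eta}r^{-3}|\mathbb T|^2)$ balls of radius $\beta$ centred on $\beta\mathbb Z^2$ meet at least $r$ tubes.

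**Lemma.** *Let $1\le W\ll N$ and $\Delta>0$. Suppose that each of the multisets $\mathcal X,\mathcal X'\subset\mathbb R$ lies in an interval of length $O(\Delta W^2)$ and has $O^*(1)$ points in any interval of length $\Delta W$. For fixed $C$, let $r(p,q)$ count the points $(x,y)\in\mathcal X\times\mathcal X'$ with $|y-px-q|\le C\Delta$. Then*

$$\int_{-3}^3\int_{\mathbb R}r(p,q)^3\,dq\,dp\lesssim\Delta W^2 .\tag{B.1}$$

*Proof.* Translating the sets shears the $(p,q)$ plane and preserves the integral. After translation and division by $\Delta W^2$, the sets are bounded and the tolerance is $\beta\asymp W^{-2}$.

Split each set into $O^*(1)$ subsets that are $1/W$-separated. For a product of two such subsets, the strips $|q-y+px|\le\beta$, $|p|\le3$, lie in a fixed square and satisfy the spacing condition of [15]. We may add strips so that their number is $\asymp W^2$.

There are therefore $O^*(W^4r^{-3})$ balls meeting at least $r$ strips. For $r\ll\beta^{-\eta}$ this follows instead from the trivial bound $O(\beta^{-2})$. Summing over dyadic $r$ bounds the rescaled integral by $O^*(\beta^2W^4)=O^*(1)$. Now add the subsets by Minkowski's inequality and undo the scaling. ∎

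By (A.3) and (2.2), the pairs with $|b_m-b_{m'}|<\Lambda$ contribute to $\|\tilde Y'\|^2$ at most

$$O^*\Bigl(N+\Lambda^2\sum_m(b_m+\Lambda)^{-1}\Bigr)=O^*(N+\Lambda^{3/2})=O^*(N/S_-).$$

Split the other pairs into $O(\log^3N)$ blocks

$$V_1^2\le1+b_m<4V_1^2,\qquad V_2^2\le1+b_{m'}<4V_2^2,\qquad A\le\pm(b_m-b_{m'})<2A,$$

where $V_1,V_2$ are powers of $2$. Let $V=\max(V_1,V_2)$, so that $A\ll V^2\ll N^2$. If $A\le V$, each $m$ has $O^*(1)$ partners, and (A.3) gives $\|F\|^2\lesssim N$.

Suppose that $U=A/V>1$. Apply (A.4) and (A.1), majorize the range of $\tau$ by a Fejér kernel of width $\asymp Z+U^2$, and expand. This gives

$$\|F\|^4\lesssim Z^{-2}(Z+U^2)\,\mathcal T .$$

Here $\mathcal T$ counts the triples of points $z_i=(b_{m_i},b_{k_i})$, $i=1,2,3$, such that

* $(m_1,m_2)$, $(m_1,m_3)$, $(k_1,k_2)$ and $(k_1,k_3)$ belong to the block, and
* the slopes of $z_1z_2$ and $z_1z_3$, which lie in $(\frac12,2)$, differ by $O(U^{-2})$.

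Confine each coordinate of $z_1$ to an interval of length $A$. There are $O((V/U)^2)$ ways to choose the two intervals. For one choice, $z_1$ ranges over a product set $\mathcal P_1$, and $z_2,z_3$ range over a product set $\mathcal P_2$ within distance $O(A)$ of it.

Put $\Delta=A/U^2=V/U$. The lemma applies to both product sets, as follows.

* If $\frac14\le V_1/V_2\le4$, take $W=U$. Then $\Delta W^2=A$ and $\Delta W=V$.
* Otherwise $A\asymp V^2$ and $\Delta\asymp1$. Take $W=V_j$ for $\mathcal P_j$.

In either case the counting functions $r_j$ of $\mathcal P_j$ satisfy $\iint r_j^3\lesssim A$.

Consider a triple counted by $\mathcal T$. Every line that passes within $\Delta$ of $z_1$, with slope within $\Delta/A$ of the slope of $z_1z_2$, passes within $O(\Delta)$ of all three points. These lines form a set of $(p,q)$-measure $\gg\Delta^2/A$. By Hölder's inequality, the number of triples for one choice of intervals is at most

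$$O\Bigl(\frac A{\Delta^2}\iint r_1r_2^2\Bigr)=O^*(A^2/\Delta^2)=O^*(U^4).$$

Thus $\mathcal T\lesssim V^2U^2=A^2$, and

$$\|F\|^4\lesssim\frac AS+\frac{U^2}{S^2}\ll\frac{N^2}{S_-^2}.$$

Summing over the blocks proves (2.11). ∎

## Appendix C. Derivation of Eq. (2.12)

Extend the sum defining $\tilde Y$ to all $(n,n')\in\mathbb Z^2$ with $n^2\ne n'^2$ and $|n|+|n'|<N_1$. The result is $4\tilde Y$ plus the terms with $nn'=0$.

By (A.3), the terms with $n'=0$ have squared norm $O^*(S^{-1/2})$. Those with $n=0$ have squared norm

$$\ll h^{-1/2}\Bigl(\sum_{1\le n'<N_1}(1+Sn'^2)^{-1/4}\Bigr)^2\ll h^{-1/2}NS^{-1/2}.$$

Both are within the bound (2.12), since $G\ge1/h$.

Put $u=n-n'$ and $v=n+n'$. The extended sum runs over $u\equiv v\pmod2$ with $0<|u|,|v|<N_1$, and $n^2-n'^2=uv$. Split it according to the signs of $u,v$ and the dyadic ranges $U\le|u|<2U$, $V\le|v|<2V$. By symmetry we may assume $U\le V$.

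The pieces with $UV<\Lambda$ have $1\le|n^2-n'^2|<4\Lambda$. By (A.3), their squared norm is $O^*(S_+^{-1/2}\Lambda^{3/2})$. This suffices, because $\Lambda\lesssim1/S_0\le N^2G$. Every other piece is a block, with $A=UV$ and $Z=SUV$.

*Restriction to low frequencies.* For a block,

$$F^\circ_y(\tau)=\sum_{n\in\mathbb Z}\varphi_h(n^2-y)c_n,\qquad c_n=\sum_{u+v=2n}\Bigl|\frac{UV}{uv}\Bigr|^{1/2}|uv|^{-i\tau}.$$

Only $|y|\ll E$ contributes. For such $y$, the $k$-th derivative of $z\mapsto\varphi_h(z^2-y)$ is $O(h^{-1}(N/h)^k)$. Put

$$\Theta=N^{1+\eta}/h,\qquad\text{so that}\qquad N^{-1/3}\le\Theta\lesssim G .$$

By Poisson summation, $\sum_n\varphi_h(n^2-y)e(n\theta)$ is negligible for $\Theta<|\theta|\le\frac12$. We may therefore replace $(c_n)$ by its projection on the frequencies $|\theta|\le\Theta$. Then (A.1) and Parseval's identity give, up to a negligible term,

$$\int|F_y^\circ(\tau)|^2\varpi(y)\,dy\lesssim\int_{|\theta|\le\Theta}\Bigl|\sum_nc_ne(n\theta)\Bigr|^2d\theta .$$

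For $Y=U$ or $V$, let

$$g_Y(\tau,\theta)=\sum_{Y\le u<2Y}(Y/u)^{1/2}u^{-i\tau}e(\pm u\theta),$$

with the sign of the corresponding variable in the block. Detecting the parity condition gives

$$\sum_nc_ne(n\theta)=\frac12\sum_{j=0,1}(g_Ug_V)\Bigl(\tau,\frac{\theta+j}2\Bigr).$$

Since $S=S_-S_+$, (A.4) reduces (2.12) to the bound

$$Q:=\int_{|\tau|\asymp Z}\Bigl(\int_\Omega|g_Ug_V|^2d\theta\Bigr)^2d\tau\lesssim(UV)^2N^2G\,S_+^{3/2}\tag{C.1}$$

for every interval $\Omega$ of length $\Theta$. We start from

$$\Bigl(\int_\Omega|g_Ug_V|^2\Bigr)^2\le\int_\Omega|g_V|^2\cdot\int_\Omega|g_U|^4|g_V|^2 .\tag{C.2}$$

*The range $Z<V$.* The second derivative test [18, Theorem 2.2] gives $g_V\ll VZ^{-1/2}$, uniformly in $\theta$. Parseval's identity gives $\int_\Omega|g_V|^2\le V$. The mean value theorem for Dirichlet polynomials [19, Theorem 9.1], applied to $g_U^2$ together with the divisor bound, gives

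$$\int_{|\tau|\ll Z}|g_U|^4d\tau\lesssim(Z+U^2)U^2 .$$

Since $U^2/Z\le1/S_0$, (C.2) yields

$$Q\lesssim(UV)^2V\Theta\Bigl(1+\frac{U^2}Z\Bigr)\lesssim(UV)^2\frac{N\Theta}{S_0}\lesssim(UV)^2N^2G .$$

*The range $Z\ge V$.* Majorize $\Omega$ by a Fejér kernel and expand $|g_V|^2$. Only differences $0\le k\le1/\Theta$ between the two summation variables remain.

For $1\le k<V$, the phase $\tau\log(1+k/v)$ has first derivative of size $Zk/V^2$ and second derivative of size $Zk/V^3$. The first and second derivative tests [18, Theorems 2.1 and 2.2], with partial summation, bound the sum over $v$ by $O\bigl((Zk/V)^{1/2}+V^2/(Zk)\bigr)$. Using $V\le Z\le S_+V^2$ and $\Theta\ge N^{-1/3}$, we obtain

$$\int_\Omega|g_V|^2d\theta\lesssim\Theta V+\Theta^{-1/2}(S_+V)^{1/2}\ll S_+^{1/2}\Theta N .\tag{C.3}$$

This holds at every $\tau$ with $|\tau|\asymp Z$, and it is the source of the gain.

For the second factor in (C.2) we use [16, Theorem 2.2]. If $\Xi$ is a $\beta^{1/2}$-separated subset of a compact $C^2$ plane curve with nonvanishing curvature, then the mean of $\bigl|\sum_{\xi\in\Xi}a_\xi e(\xi\cdot x)\bigr|^6$ over any disc of radius $\gg1/\beta$ is $O_\eta(\beta^{-\eta}\|a\|_2^6)$.

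Take the points $\bigl(u/Y,\frac1{2\pi}\log(u/Y)\bigr)$, with $\beta\asymp Y^{-2}$ and $x=(\pm Y\theta,-\tau)$. By periodicity in $\theta$,

$$\int_{|\tau|\ll Z}\int_0^1|g_Y|^6\,d\theta\,d\tau\lesssim(Z+Y^2)Y^3 .$$

The right side is $O(S_+U^4V)$ for $Y=U$ and $O(S_+V^5)$ for $Y=V$. Hölder's inequality gives

$$\int_{|\tau|\asymp Z}\int_\Omega|g_U|^4|g_V|^2\lesssim S_+U^{8/3}V^{7/3}\ll S_+(UV)^2N .$$

Together with (C.2), (C.3) and $\Theta\lesssim G$, this proves (C.1). Summing over the $O(\log^2N)$ blocks proves (2.12). ∎
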